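# The global model structure on ∗-modules is a restriction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böhme constructed a global model structure on ∗-modules and showed that it is monoidally Quillen equivalent to Schwede's model structures on $\mathcal L$-spaces and orthogonal spaces. We give a simpler proof. The category of ∗-modules is equivalent to its "mirror image", a full subcategory of $\mathcal L$-spaces. We show that a cofibration which starts in this subcategory also ends in it. Schwede's model structure therefore restricts to the subcategory with the same factorizations, and no transfer argument is needed. We also give a short proof of Böhme's general Transport Theorem.

## 1. Results

Spaces are compactly generated and weak Hausdorff. Put $H=\mathbb R^\infty$, and let $\mathbf L(V,W)$ be the space of linear isometric embeddings $V\to W$. Write $\mathcal L=\mathbf L(H,H)$ and $\mathcal L(2)=\mathbf L(H\oplus H,H)$.

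The category $\mathcal L\mathbf T$ of spaces with an action of the monoid $\mathcal L$ has the product
$$X\boxtimes Y=\mathcal L(2)\times_{\mathcal L\times\mathcal L}(X\times Y).$$
There is a natural map
$$\lambda_{X,Y}\colon X\boxtimes Y\to X\times Y,\qquad [(\psi_1,\psi_2),x,y]\mapsto(\psi_1x,\psi_2y).$$
Let $U=-\boxtimes *$, and let $F=\mathrm F_\boxtimes(*,-)$ be its right adjoint. Write $\lambda_X\colon UX\to X$ for $\lambda_{X,*}$ and $\eta_X\colon X\to FX$ for its adjoint. The *∗-modules* and the *co-∗-modules* form the full subcategories
$$\mathcal M_*=\{X:\lambda_X\text{ is invertible}\},\qquad \mathcal M^*=\{X:\eta_X\text{ is invertible}\}.$$

A compact Lie subgroup $G\le\mathcal L$ is *universal* if it makes $H$ a complete $G$-universe. A map $f$ of $\mathcal L$-spaces is a *global equivalence* if $f^G$ is a weak homotopy equivalence for every universal $G$. It is a *strong global equivalence* if it is a $G$-homotopy equivalence for every universal $G$.

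An *orthogonal space* is a continuous functor from finite-dimensional inner product spaces and linear isometric embeddings to spaces. Orthogonal spaces have a Day convolution product, also written $\boxtimes$. Following Lind [Li, §8], put $q(V)=\mathbf L(V\otimes H,H)$ and
$$QA=\int^V q(V)\times A(V),\qquad Q_*A=\int^V Uq(V)\times A(V).$$

The main theorem is the following. Parts (1)–(3) are [B, Theorem 3.8], and part (4) is new.

**Theorem A.**

1. $\mathcal M_*$ has a cofibrantly generated, proper, topological model structure whose weak equivalences are the global equivalences. A map $f$ is a fibration if and only if $Ff$ is a fibration in Schwede's global model structure on $\mathcal L\mathbf T$. If $I$ and $J$ are any generating sets of cofibrations and acyclic cofibrations for $\mathcal L\mathbf T$, then $UI$ and $UJ$ are such sets for $\mathcal M_*$.
2. This model structure is monoidal and satisfies the monoid axiom.
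3. Give orthogonal spaces the positive global model structure. Then $Q$, $U\colon\mathcal L\mathbf T\to\mathcal M_*$ and $Q_*\cong UQ$ are the left adjoints in a triangle of monoidal Quillen equivalences.
4. A map $f$ of ∗-modules is a cofibration if and only if $Ff$ is a cofibration of $\mathcal L$-spaces. The functors $U$ and $F$ restrict to inverse equivalences between the categories of cofibrant objects.

Since $\mathcal L\mathbf T$ is only weakly unital, we spell out "monoidal" in (3). The functors $U$ and $Q_*$ are strong symmetric monoidal. The functor $Q$ is lax symmetric monoidal, with structure maps that are global equivalences in general and isomorphisms on cofibrant objects. It cannot be strong monoidal on all objects, as explained at the end of §4. All three functors preserve the unit and send a cofibrant replacement of the unit to a weak equivalence.

Böhme deduces (1)–(3) from the following Transport Theorem [B, Theorem 5.1]. We do not need it for Theorem A, but we prove it as well.

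**Theorem B.** *Give $\mathcal L\mathbf T$ a model structure such that:*

- (i) *it is cofibrantly generated, with generating sets $I$ and $J$;*
- (ii) *the maps in $I$ are closed embeddings;*
- (iii) *strong global equivalences are weak equivalences;*
- (iv) *weak equivalences that are closed embeddings are closed under transfinite composition.*

*Then $\mathcal M_*$ has a model structure with the following properties.*

- (a) *It is cofibrantly generated by $UI$ and $UJ$.*
- (b) *Its weak equivalences are the weak equivalences of underlying $\mathcal L$-spaces.*
- (c) *Its fibrations are detected by $F$.*
- (d) *$U\colon\mathcal L\mathbf T\rightleftarrows\mathcal M_*\colon F$ is a Quillen equivalence.*
- (e) *It is right proper if $\mathcal L\mathbf T$ is, and topological if $\mathcal L\mathbf T$ is.*
- (f) *It satisfies the pushout product axiom if $\mathcal L\mathbf T$ does.*

*Suppose in addition that $I$ consists of h-cofibrations (maps with the homotopy extension property), and that the weak equivalences are detected by a family of fixed point functors. Then:*

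- (g) *$\mathcal L\mathbf T$ and $\mathcal M_*$ are left proper.*
- (h) *Both satisfy the unit axiom and the monoid axiom.*

### Previous work and what is new

To my knowledge, the only previous proof of Theorem A(1)–(3) is Böhme's. It follows the method of Elmendorf–Kriz–Mandell–May [EKMM] for $S$-modules and of Blumberg–Cohen–Schlichtkrull [BCS, §4.6] for non-equivariant ∗-modules. One identifies $\mathcal M^*$ with the algebras over a monad, establishes smallness, proves that relative $FJ$-cell complexes are weak equivalences, and applies Kan's transfer theorem.

The new observation is that **the orbits $\mathcal L/G$ are already co-∗-modules** (Lemma 3). Hence factorizations in $\mathcal L\mathbf T$ never leave $\mathcal M^*$, and the model category axioms are inherited. This existence proof needs no monadicity, transfer theorem, acyclicity argument or new small object argument. It does not even use that $\lambda$ is a weak equivalence. It also gives the stronger conclusion (4).

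The equivalence $\mathcal M_*\simeq\mathcal M^*$ is due to [EKMM, §II.2] and [BCS, §4.3]. The checks of (f)–(h) are the standard ones, as in [B]. The fixed points in Lemma 2 are a linear analogue of the supports used by Lenz–Schröter [LS] for simplicial ∗-modules. Restricting a model structure to a reflective subcategory is a familiar device; see for instance [G, §3]. No result of [B] is used below.

## 2. Background

We quote the following facts, all of which are also inputs to [B].

**The box product** ([EKMM, §I.5 and Lemma I.8.1], [BCS, §4]). The product $\boxtimes$ is coherently associative and commutative, compatibly with $\lambda$. Each functor $-\boxtimes Z$ has a topologically enriched right adjoint. Finally, $*\boxtimes *=*$. Thus $\mathcal M_*$ is closed symmetric monoidal, and $U\colon \mathcal L\mathbf T\to\mathcal M_*$ is strong symmetric monoidal via
$$UX\boxtimes UY\cong X\boxtimes Y\boxtimes(*\boxtimes *)=U(X\boxtimes Y).$$

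**Schwede's theorems on $\mathcal L$-spaces** ([S2, Theorems 1.20, 1.21, 3.9 and Proposition 1.22]). The global equivalences belong to a cofibrantly generated, proper, topological model structure on $\mathcal L\mathbf T$ that satisfies the pushout product axiom. Its cofibrations are generated by the h-cofibrations
$$\mathcal L/G\times\partial D^n\to\mathcal L/G\times D^n,\qquad G\le\mathcal L\text{ a compact Lie subgroup}.\tag{1}$$
Every $\lambda_{X,Y}$ is a strong global equivalence. The functor $Q$ is a left Quillen equivalence from the positive global model structure on orthogonal spaces.

**Point-set topology** ([S1, Appendix A], [H, §2.4]). Limits and colimits of $\mathcal L$-spaces are formed on underlying spaces. Closed embeddings are stable under retracts, coproducts, cobase change and transfinite composition, and these colimits have the ordinary colimit topology. Every space, and hence every $\mathcal L$-space, is small relative to closed embeddings.

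An h-cofibration is a closed embedding. A cobase change of a weak homotopy equivalence is again one if either leg of the pushout is an h-cofibration. A transfinite composite of closed embeddings that are weak homotopy equivalences is a weak homotopy equivalence.

### The mirror equivalence

We recall the short formal argument. Both $U\lambda_X$ and $\lambda_{UX}$ equal the associativity isomorphism
$$(X\boxtimes *)\boxtimes *\cong X\boxtimes(*\boxtimes *)=X\boxtimes *.$$
Passing to right adjoints shows that $F\eta$ and $\eta F$ are invertible too. So $(U,\lambda)$ is a coreflection onto $\mathcal M_*$, and $(F,\eta)$ is a reflection onto $\mathcal M^*$. In particular, both subcategories are bicomplete. Colimits in $\mathcal M_*$ are formed in $\mathcal L\mathbf T$, as are limits and cotensors in $\mathcal M^*$.

Maps $UX\to Y$ correspond to maps from $X$ to the co-∗-module $FY$. Hence $U$ inverts the reflection map $\eta_X$. Dually, $F$ inverts $\lambda_X$. Thus $UF\cong U$ and $FU\cong F$, and we obtain inverse equivalences of topological categories
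$$U\colon\mathcal M^*\rightleftarrows\mathcal M_*\colon F.\tag{2}$$

## 3. The model structure

For a subset $S\subseteq\mathcal L$ and an $\mathcal L$-space $X$, let $X^S$ be the closed subspace of points fixed by every element of $S$. The following fact is standard for groups.

**Lemma 1.** *The functor $(-)^S$ preserves products, coproducts, closed embeddings, pushouts along closed embeddings, and transfinite composites of closed embeddings.*

*Proof.* The first three claims are clear. For the last, a closed subspace of a union with the colimit topology is the colimit of its intersections with the stages.

Let $P=X\cup_A B$, where $A\subseteq B$ is closed and $g\colon A\to X$ is the attaching map. A point of $B\setminus A$ is identified with no other point, so it is fixed in $P$ exactly when it is fixed in $B$. Hence $X^S\cup_{A^S}B^S\to P^S$ is a continuous bijection. Suppose $C\subseteq P^S$ has closed preimages $C_X\subseteq X^S$ and $C_B\subseteq B^S$. Its preimages in $X$ and $B$ are $C_X$ and $C_B\cup g^{-1}(C_X)$, which are closed. So $C$ is closed, and the bijection is a homeomorphism. ∎

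Fix a linear isometric isomorphism $\theta\colon H\oplus H\to H$. Let $\alpha\in\mathcal L$ be its restriction to the first summand, and put
$$M=\{\theta(1\oplus g)\theta^{-1}:g\in\mathcal L\}\subseteq\mathcal L.$$

**Lemma 2.** *The underlying space of $FX$ is naturally $X^M$, and $\eta_X$ is the map $x\mapsto\alpha x$.*

*Proof.* The isomorphism $\mathcal L\to\mathcal L(2)$, $\varphi\mapsto\varphi\theta$, identifies $\mathcal L/M$ with $\mathcal L(2)/(1\oplus\mathcal L)=U\mathcal L$. It identifies $\lambda_{\mathcal L}$ with $[\varphi]\mapsto\varphi\alpha$. Therefore
$$FX\cong\operatorname{map}^{\mathcal L}(\mathcal L,FX)\cong\operatorname{map}^{\mathcal L}(\mathcal L/M,X)\cong X^M,$$
and $\eta_X$, which is precomposition with $\lambda_{\mathcal L}$, becomes $x\mapsto \alpha x$. ∎

By Lemmas 1 and 2, $F$ preserves closed embeddings. Moreover:

> (†) $\mathcal M^*$ is closed in $\mathcal L\mathbf T$ under retracts, products with spaces, coproducts, pushouts along closed embeddings, and transfinite composites of closed embeddings.

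Indeed, $F$ commutes with each of these constructions, compatibly with $\eta$.

**Lemma 3.** *For every compact Lie subgroup $G\le\mathcal L$, the $\mathcal L$-space $\mathcal L/G$ is a co-∗-module.*

*Proof.* Postcomposition with $\alpha$ is a right $G$-equivariant homeomorphism from $\mathcal L$ onto the closed, right $G$-invariant subspace
$$\mathcal L'=\{\varphi\in\mathcal L:\varphi(H)\subseteq\alpha(H)\}.$$
It therefore maps $\mathcal L/G$ homeomorphically onto the closed subspace $\mathcal L'/G$ of $\mathcal L/G$. By Lemma 2, it remains to show that every $M$-fixed coset $\varphi G$ lies in $\mathcal L'/G$.

Embeddings in the same coset have the same image. So $\varphi(H)=m\varphi(H)\subseteq m(H)$ for all $m\in M$. Letting $g$ run through the powers of the shift $e_i\mapsto e_{i+1}$ shows that $\bigcap_{m\in M}m(H)=\alpha(H)$. Hence $\varphi\in\mathcal L'$. ∎

**Proposition 4.** *The cofibrations, fibrations and weak equivalences of the global model structure on $\mathcal L\mathbf T$ restrict to a model structure on $\mathcal M^*$.*

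*Proof.* The category $\mathcal M^*$ is bicomplete. As a full subcategory, it inherits the two-out-of-three, retract and lifting axioms.

Let $X\to Z$ be a cofibration in $\mathcal L\mathbf T$ with $X\in\mathcal M^*$. Then $Z$ is a retract of an $\mathcal L$-space obtained from $X$ by attaching cells (1). By Lemma 3 and (†), $Z$ lies in $\mathcal M^*$. So both factorizations of a map of co-∗-modules, formed in $\mathcal L\mathbf T$, lie in $\mathcal M^*$. ∎

The equivalence (2) now gives a model structure on $\mathcal M_*$ in which $F$ detects all three classes of maps. Taking $X=\varnothing$ in the proof shows that every cofibrant $\mathcal L$-space lies in $\mathcal M^*$. So $\mathcal L\mathbf T$ and $\mathcal M^*$ have the same cofibrant objects. This proves the existence of the model structure and Theorem A(4).

## 4. Its properties

We state the remaining checks so that they apply to both theorems.

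**Proposition 5.** *Give $\mathcal L\mathbf T$ a model structure satisfying* (i)–(iii). *Suppose $\mathcal M^*$ has a model structure whose weak equivalences and fibrations are those of $\mathcal L\mathbf T$, and whose cofibrations are closed embeddings. Then the corresponding model structure on $\mathcal M_*$ satisfies* (a)–(f). *Under the additional hypotheses stated before* (g), *properties* (g) *and* (h) *hold too.*

*Proof.* By (iii), each $\lambda_{X,Y}$ is a weak equivalence. So is $\eta_X$, because $\eta_X\lambda_X=\lambda_{FX}\circ U\eta_X$ and $U\eta_X$ is invertible.

**(b), (c), (d).** By construction, $F$ detects fibrations and weak equivalences. Since $\eta$ is a natural weak equivalence, (b) and (c) follow, and $F$ is right Quillen. If $f\colon UX\to N$ and $f'\colon X\to FN$ are adjoint, then $f'\lambda_X=\eta_Nf$, since both sides are adjoint to $f\circ U\lambda_X=f\circ\lambda_{UX}$. So $f$ is a weak equivalence if and only if $f'$ is.

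**(a).** By adjunction, the right lifting properties against $UI$ and $UJ$ characterize the acyclic fibrations and the fibrations. By (†), $F\colon\mathcal M_*\to\mathcal L\mathbf T$ sends transfinite composites of cofibrations to transfinite composites of closed embeddings. Since $\mathcal M_*(UA,-)\cong\mathcal L\mathbf T(A,F-)$, every $UA$ is small relative to the cofibrations.

**(e).** The subcategory $\mathcal M^*$ is closed under limits, tensors and cotensors. Right properness and the cotensor form of the topological axiom involve only pullbacks, cotensors, fibrations and weak equivalences. So $\mathcal M^*$ inherits them.

**(f).** It suffices to check generators [H, Corollary 4.2.5]. For these, the pushout product is $Ui\mathbin\square Uj\cong U(i\mathbin\square j)$, and $U$ is left Quillen.

**(g), (h).** A map $A\to B$ is an h-cofibration exactly when
$$B\cup_A(A\times[0,1])\to B\times[0,1]$$
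has a retraction. Thus the functors $-\boxtimes Z$, including $U$, preserve h-cofibrations. So do the functors $(-)^S$, by Lemma 1. By the hypothesis on $I$ and by (a), all cofibrations of $\mathcal L\mathbf T$ and of $\mathcal M_*$ are h-cofibrations of $\mathcal L$-spaces.

Apply Lemma 1 to the fixed point functors that detect weak equivalences. The facts about spaces in §2 then give two conclusions:

- Weak equivalences are stable under cobase change along h-cofibrations.
- The class $\mathcal E$ of h-cofibrations that are weak equivalences is stable under cobase change and transfinite composition.

Colimits in $\mathcal M_*$ are formed in $\mathcal L\mathbf T$, so the first conclusion gives (g).

The functor $-\times Z$ preserves weak equivalences because fixed points commute with products. By naturality of $\lambda_{-,Z}$, so does $-\boxtimes Z$. This gives the unit axiom. It also shows that $j\boxtimes Z\in\mathcal E$ for every acyclic cofibration $j$ of either category. The second conclusion now gives the monoid axiom. ∎

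**Proof of Theorem A.** Part (4) was proved in §3. Every cofibration of the global model structure on $\mathcal L\mathbf T$ is an h-cofibration. So Propositions 4 and 5 apply for any choice of $I$ and $J$. They give (1), (2) and the Quillen equivalence $U$.

Since $U$ preserves enriched colimits, $Q_*\cong UQ$. This is a composite of left Quillen equivalences. It remains to check monoidality.

The operad structure gives associative, commutative and unital maps
$$q(V)\boxtimes q(W)\to q(V\oplus W),\qquad[\psi,f,g]\mapsto\psi\circ(f\oplus g).\tag{3}$$
Taking coends gives a lax symmetric monoidal structure $\mu\colon QA\boxtimes QB\to Q(A\boxtimes B)$, with $Q(*)=q(0)=*$.

If $V$ and $W$ are nonzero, then $V\otimes H\cong H\cong W\otimes H$, and (3) is the isomorphism $\mathcal L\boxtimes\mathcal L\cong\mathcal L(2)$. Positively cofibrant orthogonal spaces are built by colimits, tensors and retracts from the representables $\mathbf L(V,-)$ with $V\ne0$ [S1, Proposition 1.2.23]. So $\mu$ is invertible when $A$ and $B$ are cofibrant.

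If $V$ or $W$ is zero, then (3) is an instance of $\lambda$, which $U$ inverts. Hence $U\mu$ is invertible for all $A$ and $B$. It follows that $\mu$ is always a global equivalence and that $Q_*$ is strong symmetric monoidal.

Finally, in all three categories the unit is terminal. It is therefore fibrant and preserved by the right adjoints. Let $P$ be one of the three left Quillen equivalences, and let $C\to *$ be a cofibrant replacement of the unit. Its adjoint $PC\to *$ is then a weak equivalence. ∎

**Remark.** The functor $Q$ is described as strong monoidal in [B, §2.3], but this needs the restriction made above. For $A=\mathbf L(\mathbb R,-)$ we have $QA\boxtimes Q(*)=U\mathcal L$ and $Q(A\boxtimes *)=\mathcal L$. The first is a ∗-module. The second is not, because the identity of $H$ is not in the image of $\lambda_{\mathcal L}$.

## 5. The general Transport Theorem

For an arbitrary model structure, a factorization may leave $\mathcal M^*$. We then apply $F$ and factor again, in the manner of the small object argument.

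**Proof of Theorem B.** By (ii), all cofibrations of $\mathcal L\mathbf T$ are closed embeddings. Give $\mathcal M^*$ the weak equivalences and fibrations of $\mathcal L\mathbf T$, and define its cofibrations by the left lifting property against its acyclic fibrations.

Let $K$ be $I$ or $J$. Call a map *$K$-injective* if it has the right lifting property against $K$. Choose an infinite regular cardinal $\kappa$ larger than the cardinalities of the domains of $K$.

Given $X\to Y$ in $\mathcal M^*$, we construct co-∗-modules $X_\gamma$ over $Y$ for $\gamma\le\kappa$, starting with $X_0=X$. Factor $X_\gamma\to Y$ in $\mathcal L\mathbf T$ as
$$X_\gamma\xrightarrow{\,i_\gamma\,}Z_\gamma\xrightarrow{\,p_\gamma\,}Y,$$
where $p_\gamma$ is $K$-injective and $i_\gamma$ is a cofibration, acyclic if $K=J$. Put $X_{\gamma+1}=FZ_\gamma$, which maps to $Y$ by the reflection property. The transition map $\eta\circ i_\gamma$ is isomorphic to $Fi_\gamma$, so it is a closed embedding. At limit ordinals take unions, which lie in $\mathcal M^*$ by (†).

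The factorization $X\to X_\kappa\to Y$ has three properties.

- The second map is $K$-injective. A map from a domain of $K$ to $X_\kappa$ lands in some $X_\gamma$ with $\gamma<\kappa$, and the lifting problem is solved in $Z_\gamma$.
- The first map is a closed embedding and lifts against all $K$-injective maps in $\mathcal M^*$. Indeed, each $i_\gamma$ lifts against them, and hence so does its reflection $Fi_\gamma$.
- If $K=J$, the first map is a weak equivalence. Each $\eta\circ i_\gamma$ is one by (iii), as at the start of the proof of Proposition 5, and (iv) applies.

This gives both factorizations. By the retract argument, every cofibration is a retract of the first map in its $I$-factorization, so it is a closed embedding. Every acyclic cofibration is a retract of the first map in its $J$-factorization, so it lifts against fibrations. The other model category axioms are immediate. Proposition 5 now gives (a)–(h). ∎

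## 6. Monoids

For completeness we derive the principal application in [B, §4] by the usual argument. We do not revisit the variant for monoids in the weakly unital category $\mathcal L\mathbf T$.

**Corollary.** *Monoids in $\mathcal M_*$ form a cofibrantly generated model category with the underlying weak equivalences and fibrations. The functor $Q_*$ is a left Quillen equivalence to it from monoids in orthogonal spaces with the positive global model structure.*

*Proof.* By [SS, Theorem 4.1(3) and Remark 4.2], a cofibrantly generated monoidal model structure satisfying the monoid axiom lifts to monoids, subject to smallness. If the unit is cofibrant, then cofibrant monoids have cofibrant underlying objects. The lifting result applies to $\mathcal M_*$ by Theorem A. It applies to both the positive and the absolute global model structures on orthogonal spaces by [S1, Propositions 1.4.12 and 1.4.13]. Smallness holds because the relevant maps are h-cofibrations. Since $Q_*$ is strong monoidal, its adjunction lifts to a Quillen adjunction on monoids.

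Let $A$ be a positively cofibrant monoid. It is absolutely cofibrant as a monoid, and hence as an orthogonal space. On absolutely cofibrant orthogonal spaces, $Q$ is naturally globally equivalent to evaluation at $\mathbb R^\infty$ [S2, Proposition 3.7]. This evaluation preserves global equivalences between such objects [S1, Propositions 1.1.17 and 1.2.11]. So a positively cofibrant replacement $A'\to A$ of the underlying orthogonal space induces a global equivalence $Q_*A'\to Q_*A$.

For a fibrant monoid $N$, Theorem A(3) applied to $A'$ now shows that a map $Q_*A\to N$ is a weak equivalence if and only if its adjoint is. ∎
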